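\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Minimal Number of Scalar Data for Estimating the Parameters of
Discrete Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many values of one scalar time series are needed to estimate
the parameters of a polynomial or rational map of any dimension. Let $r$ be
the number of independent unknowns on which the series depends. Suppose that,
for some parameter value, the map has a fixed point with positive multipliers,
and that $r$ exceeds an explicit threshold set by the state dimension and the
degrees. Then $r+1$ suitably timed values determine almost every series, and
in general $r$ values do not. Without these two conditions, $O(rN\log d)$
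consecutive values suffice for a model of dimension $N$ and degree $d$, and
$3r$ can be necessary. The estimates are stable under small noise. We apply
the results to logistic and H\'enon maps seen through an unknown sensor, and
to the recovery of an entire polynomial map from one coordinate.
\end{abstract}

\maketitle

The parameters of a chaotic system usually have to be inferred from a record
of a single observed quantity, and it is natural to ask how short that record
can be. Palaniyandi and Lakshmanan \cite{pl} used constant feedback to derive
algebraic equations for the parameters from a few data, and solved them
numerically for the logistic and H\'enon maps. They did not establish how many
data a general map requires, or whether the solution is unique. Several
counting rules are known in other settings. Embedding theorems ask for $2r+1$
data when there are $r$ unknowns \cite{takens,aeyels,syc}, or $r+1$ if a set
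of measure zero is neglected \cite{bgs}, but they need a generic perturbation
of the observation function. Other $2r+1$ rules use separate experiments
\cite{sontag02} or random features \cite{ws}. For rational differential
equations the output and $r$ of its derivatives suffice \cite{hopy}, by a
differentiation argument which is not available for maps. For a
\emph{prescribed} polynomial map and sensor, finitely many data are known to
suffice \cite{sontag79}. The effective bounds of this kind cover all initial
states and grow faster than exponentially with the number of unknowns
\cite{ny,bdsw}, while for typical initial states the number of data has been
found model by model with computer algebra \cite{dp}. In this Letter we prove,
for typical parameters and initial states, (A) a polynomial bound on the
number of consecutive data, (B) the optimal count $r+1$ when the last datum
may be delayed, and (C) an explicit count for identifying a completely unknown
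polynomial map from one coordinate. To our knowledge all three results are new.

Let the system and its scalar time series be
\be
x^{(n+1)}=f(x^{(n)};p),\qquad y_n=h(x^{(n)};p), \label{sys}
\ee
with $x\in\RR^N$ and $p\in\RR^M$. The unknown is $u=(x^{(0)},p)$, and we write
$F(x,p)=(f(x;p),p)$. We take $f_i=P_i/Q_i$ and $h=P_0/Q_0$, where the $P_i$
and $Q_i$ are real polynomials in $(x,p)$. We assume throughout that $h$ is
not constant and that $\det(\partial f/\partial x)$ does not vanish
identically. Put
\begin{align}
\Delta&=\prod_{i=1}^N\max(\deg P_i,\,1+\deg Q_i),\nonumber\\
e&=\max(1,\deg P_0,\deg Q_0),
\end{align}
and let $\Delta_x$ and $e_x$ be the same quantities with the degrees counted
in $x$ alone.

Let $k$ be the field generated by the coefficients of the $P_i$ and $Q_i$. A
point $u\in\CC^{N+M}$ is \emph{generic} if its coordinates are algebraically
independent over $k$. Almost every real point is generic. A point is
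\emph{admissible} if no $Q_i$ vanishes along its orbit. By the assumption on
the Jacobian, $F$ takes generic points to generic points, so these are
admissible. Fix a generic $u$ and form the fields
\begin{gather}
L=k(u),\qquad K=k(y_0,y_1,\dots),\nonumber\\
K_m=k(y_0,\dots,y_{m-1}).
\end{gather}
Their elements may be viewed either as numbers or as rational functions of
$u$. The substitution $u\mapsto F(u)$ is an injective homomorphism
$\sigma:L\to L$ with $\sigma y_n=y_{n+1}$. We define $r$ as the transcendence
degree of $K$ over $k$, which is the rank of
$\partial(y_0,y_1,\dots)/\partial u$. Thus $r\le M+N$, with equality if the
series determines all the unknowns.

We call a finite set $S$ of times \emph{sufficient} if the data
$y_S=(y_n)_{n\in S}$ generate $K$ over $k$. This is a property of the model
and does not depend on the generic point chosen. It means that every $g\in K$
obeys an identity
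\be
B(y_S)\,g=A(y_S),\qquad B(y_S)\ne0, \label{formula}
\ee
with polynomials $A,B$ over $k$. The equality holds at every admissible point
where $g$ is defined. Taking $g=y_n$, we see that \emph{any} admissible $u'$,
generic or not, which reproduces the data $y_S$ of $u$ reproduces its whole
series. The data therefore determine everything that the infinite series
determines.

We shall use two standard facts about a countable subfield of $\CC$. Each of
its embeddings in $\CC$ extends to an automorphism of $\CC$, and a number left
unchanged by all automorphisms fixing the subfield belongs to it. An
automorphism fixing $K$ sends $u$ to a generic point with the same series.
Hence a parameter $p_i$ that is determined by the series among complex points
lies in $K$. For such a parameter Eq.~(\ref{formula}) is a closed formula,
which requires no initial guess and holds off the single hypersurface
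$B(y_S)=0$.

We begin with consecutive data.

\medskip\noindent
(A) \emph{The degree $D=[K:K_r]$ is at most $\Delta^{r-1}e^r$, and the first
$m$ values of the series are sufficient, where}
\be
m=r+\lfloor\log_2D\rfloor\le r\,[1+\log_2(e\Delta)]. \label{boundA}
\ee
If $e$ and all the factors of $\Delta$ are at most $d$, this gives
$m\le r[1+(N+1)\log_2d]$.
\medskip

To prove (A), suppose that $y_j$ is algebraic over $K_j$, of degree
$\delta_j$. Applying $\sigma$ to its monic minimal polynomial gives an
equation of the same degree for $y_{j+1}$ over $K_{j+1}$. The first such index
is therefore $j=r$, and
\be
\delta_r\ge\delta_{r+1}\ge\cdots\ge1,\qquad D=\prod_{j\ge r}\delta_j .
\ee
This monotonicity is the basis of Cohn's limit degree \cite{cohn}. The factors
larger than one come first, and there are at most $\log_2D$ of them. So
$K=K_m$, provided $D$ is finite.

To bound $D$, choose $M+N-r$ coordinates $v$ of $u$ which complete
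$y_0,\dots,y_{r-1}$ to a transcendence basis of $L$. Then
$D=[K(v):K_r(v)]\le[L:K_r(v)]$. The last number counts the embeddings of $L$
in $\CC$ that fix $K_r(v)$. They send $u$ to distinct generic points $u'$,
each of which gives a solution of
\begin{align}
Q_i(x'^{(n)},p')\,x_i'^{(n+1)}&=P_i(x'^{(n)},p'), & &0\le n\le r-2,\nonumber\\
Q_0(x'^{(n)},p')\,y_n&=P_0(x'^{(n)},p'), & &0\le n\le r-1,\nonumber\\
v'&=v .
\end{align}
Here there are $M+Nr$ equations and as many unknowns. The solutions just found
are isolated. Indeed, near them the $Q_i$ do not vanish, and the Jacobian of
$u\mapsto(y_0,\dots,y_{r-1},v)$ is nonzero at every generic point. By
B\'ezout's theorem the number of isolated solutions is at most the product of
the degrees, which is at most $\Delta^{r-1}e^r$. This proves (A).

The same proof applies with the parameters regarded as known, that is, with
$k(p)$ in place of $k$. The transcendence degree is then at most $N$, and so
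\begin{gather}
y_\ell\in k(p)(y_0,\dots,y_{\ell-1}), \label{known}\\
\ell=N+\big\lfloor\log_2(\Delta_x^{N-1}e_x^N)\big\rfloor . \label{ell}
\end{gather}
The number $\ell$ does not depend on how many parameters there are, or on how
they enter the map.

Now we remove the logarithmic factor from Eq.~(\ref{boundA}). As in
Ref.~\cite{pl} we make use of a fixed point, but it need not be stable and it
need not occur at the true parameter value. We say that the \emph{multiplier
condition} holds if $F$ has an admissible fixed point $u_*$, real or complex,
at which the eigenvalues of $\partial f/\partial x$ are nonzero and generate a
multiplicative group $\Gamma$ containing no root of unity other than $1$.
Positive eigenvalues always have this property.

\medskip\noindent
(B) \emph{Assume the multiplier condition and put $s=\max(r,\ell+1)$. For all
integers $T\ge s$ outside a set of density zero, the values
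\be
y_0,\ y_1,\ \dots,\ y_{s-1},\ y_T \label{design}
\ee
are sufficient. In particular, $r+1$ data suffice whenever $r>\ell$.}
\medskip

The proof has three steps. The first is to show that, for every $b\ge1$,
\begin{subequations}
\begin{gather}
k(y_0,y_b,y_{2b},\dots)\text{ has transcendence degree }r, \label{rank}\\
g\in L\text{ and }\sigma^bg=g\ \Longrightarrow\ \sigma g=g. \label{period}
\end{gather}
\end{subequations}
(Multipliers at a fixed point were used to control invariant subvarieties in
Ref.~\cite{abr}.) Let $\mathcal O$ be the ring of germs of holomorphic
functions at $u_*$, and $\mathfrak m$ its maximal ideal. Let $W$ be either
$\mathcal O^2$ or the module of germs of holomorphic one-forms. The pullback
$F^*$ acts linearly on the finite-dimensional space $W/\mathfrak m^jW$. If
monomials are ordered by degree this action is block triangular, and its
eigenvalues are products of eigenvalues of the Jacobian matrix of $F$ at
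$u_*$. Since the parameter directions contribute the eigenvalue $1$, all these
products lie in $\Gamma$.

The function $\lambda\mapsto\lambda^b$ is one-to-one on $\Gamma$ and has
nonzero derivative there. Hermite interpolation of its local inverses
therefore expresses $F^*$ on $W/\mathfrak m^jW$ as a polynomial in $(F^*)^b$.
Consequently, any submodule $V\subset W$ with $(F^*)^bV\subset V$ satisfies
\be
F^*V\subset\bigcap_{j\ge1}(V+\mathfrak m^jW)=V, \label{krull}
\ee
where the equality is Krull's intersection theorem. Take first for $V$ the
module generated by $dy_0,dy_b,dy_{2b},\dots$. By Eq.~(\ref{krull}) it
contains every $dy_n$, so its generators have rank $r$, which is
Eq.~(\ref{rank}). Take next $V=\{(A,B)\in\mathcal O^2:A=gB\}$, with
$g\circ F^b=g$. It contains the pair formed by the numerator and denominator
of $g$. By Eq.~(\ref{krull}) it contains the pullback of that pair, so
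$g\circ F=g$, which is Eq.~(\ref{period}).

The second step is the following rigidity property. \emph{If two generic
points $u,u'$ have $y'_n=y_n$ for all $n\le\ell$ and for all $n$ in an
infinite progression $a,a+b,a+2b,\dots$, then their series coincide.} We mark
the objects belonging to $u'$ by primes. Let $I=\{c\in K:\sigma c=c\}$ be the
field of invariants of $K$.

We first find a recurrence with coefficients in $I$, by a standard argument of
difference algebra. Elements $c_i$ of $L$ that are fixed by $\sigma$ and
linearly independent over $I$ remain so over $K$. Otherwise take a shortest
relation $\sum g_ic_i=0$ with $g_i\in K$ and $g_1=1$. Subtracting its image
under $\sigma$ gives a shorter relation, so all $g_i$ lie in $I$, a
contradiction. Now write Eq.~(\ref{known}) as $By_\ell=A$, where $A$ and $B$
are polynomials in $y_0,\dots,y_{\ell-1}$ over $k(p)$ and $B\ne0$. Their
coefficients are fixed by $\sigma$. Expanding them in a basis $c_i$ of their
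span over $I$ gives $\sum c_i(B_iy_\ell-A_i)=0$. Every bracket must vanish,
and some $B_i$ has a nonzero value. We rename that pair $A,B$ and apply
$\sigma^n$ to obtain
\be
B(y_n,\dots,y_{n+\ell-1})\,y_{n+\ell}=A(y_n,\dots,y_{n+\ell-1})
\label{rec}
\ee
for all $n\ge0$. The coefficients now lie in $I$, and the factor $B$ is never
zero because $\sigma$ is injective.

We claim that the series $y'$ obeys the same recurrence. The field
$E=k(y_a,y_{a+b},\dots)$ lies in both $K$ and $K'$, and $\sigma^b$ and
$\sigma'^b$ agree on it and map it into itself. It is the image under
$\sigma^a$ of the field in Eq.~(\ref{rank}), so $K$ is algebraic over $E$.
For $c\in I$, apply $\sigma^b$ to the monic minimal polynomial of $c$ over
$E$. The result is monic, has the same degree and still has the root $c$, so
it is the same polynomial. Its coefficients are thus fixed by $\sigma'^b$, and
by Eq.~(\ref{period}) they lie in $I'$. Hence the coefficients of $A$ and $B$
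lie in a finite extension $I'(\theta)$ of $I'$.

On the other hand, an element of $K'$ that is algebraic over $I'$ lies in
$I'$. Indeed, $\sigma'$ permutes the roots in $K'$ of its minimal polynomial,
so some power of $\sigma'$ fixes it, and Eq.~(\ref{period}) applies. It
follows that the minimal polynomial of $\theta$ over $I'$ stays irreducible
over $K'$, since the coefficients of a monic factor are algebraic over $I'$.
Therefore $\sigma'$ extends to $K'(\theta)$ with $\sigma'\theta=\theta$, and
the extension fixes the coefficients of $A$ and $B$. The series $y'$ satisfies
Eq.~(\ref{rec}) for $n=0$, because it agrees with $y$ up to time $\ell$.
Applying powers of $\sigma'$ shows that it does so for all $n$. Induction on
$n$ now gives $y'=y$.

The third step uses the density form of the dynamical Mordell--Lang theorem
\cite{bgt}. Let a rational self-map of a quasi-projective variety be defined
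along the whole orbit of a point. The theorem says that the times at which
this orbit lies in a given subvariety form a finite union of arithmetic
progressions together with a set of density zero.

By (A), only finitely many embeddings $\tau$ of $K$ in $\CC$ fix $K_s$. Take
one that is not the identity, extend it to $\CC$, and put $u'=\tau u$. This
point is generic, and its series $y'_n=\tau y_n$ agrees with $y_n$ for
$n\le\ell$ but not for all $n$. By the second step, the set
\be
Z_\tau=\{n:\tau y_n=y_n\}
\ee
contains no infinite progression. It is the set of times at which the orbit of
$(u,u')$ under $F\times F$ lies in the subvariety where the two values of $h$
agree, so it has density zero. If $T$ belongs to none of the finitely many
sets $Z_\tau$, only the identity fixes $K_s(y_T)$. Hence $K=K_s(y_T)$, and (B)
is proved.

For a one-dimensional illustration we take the logistic map $f=p\,g(x)$, with
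$g(x)=x(1-x)$. When $x$ is measured directly, $D=1$ and no ambiguity arises.
In fact, subtracting the two feedback equations of Ref.~\cite{pl} removes the
feedback constant and leaves
\be
p=\frac{y_3-y_2}{g(y_2)-g(y_1)},
\ee
which is an instance of Eq.~(\ref{formula}). Suppose instead that the sensor
$h$ is an \emph{unknown} polynomial in $x$ of degree $\nu\ge1$, so that
$M=\nu+2$ and $\ell=1+\lfloor\log_2\nu\rfloor$. At $p=2$ the fixed point $x=0$
has multiplier $2$. By (B), at most $M+2$ data carry all the information in
the infinite series.

In two dimensions we take the H\'enon map
\be
f=(1+x_2-\alpha x_1^2,\ \beta x_1).
\ee
When $x_1$ is measured directly we have
$y_{n+1}=1+\beta y_{n-1}-\alpha y_n^2$, so four data give $\alpha$ and
$\beta$. For an unknown polynomial sensor of degree $\nu\ge1$ in $(x_1,x_2)$
we have $M=2+\binom{\nu+2}{2}$ and $\ell=3+\lfloor2\log_2\nu\rfloor<M+2$. At
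$(\alpha,\beta)=(-9/4,-2)$ the point $(2/3,-4/3)$ is fixed, with multipliers
$1$ and $2$. This single check shows that at most $M+3$ data suffice for
almost all parameters and initial states. For an unknown affine sensor, eight
data are enough.

Let us now add noise of size at most $\epsilon$ to both equations in
(\ref{sys}), and call the resulting data $z_n$. For a parameter $p_i\in K$,
Eq.~(\ref{formula}) gives the estimate $A(z_S)/B(z_S)$. At a generic $u$ this
is a smooth function of finitely many noise variables near zero, so its error
is $O(\epsilon)$. The implied constant may grow with $T$, but this can be
avoided. Take the minimal polynomial of $p_i$ over $K_r$, insert
$z_0,\dots,z_{r-1}$ in its coefficients, and let $\hat p_i$ be the root
nearest to $A(z_S)/B(z_S)$. The roots are simple at zero noise, so the
implicit function theorem gives
\be
|\hat p_i-p_i|\le C(u)\,\epsilon\qquad\text{for }\epsilon\le\epsilon_0(u,T),
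\ee
with $C(u)$ independent of $T$. The late datum serves only to select the root.
No estimator based on finitely many data has a worst-case error of smaller
order, since a change of $p_i$ by a small multiple of $\epsilon$ can be
absorbed in the measurement noise.

It is natural to ask whether fewer data would do in (B). Fewer than $r$ never
suffice. Their real level set through a generic point is locally a manifold of
dimension greater than $M+N-r$, so some $y_n$ varies along it. To see that $r$
data can also fail, whatever their times, take
\be
f=2x,\qquad h=(x+p_1x^3+\cdots+p_Mx^{2M+1})^2
\ee
with $M\ge5$. Put $p_0=1$ and $c_i=p_i(x^{(0)})^{2i+1}$, so that
$y_n=(\sum_ic_i2^{(2i+1)n})^2$. The series fixes $c$ up to an overall sign,
and hence fixes $p$. The multiplier condition holds at $x=0$, and
$r=M+1>\ell=1+\lfloor\log_2(4M+2)\rfloor$.

At any $r$ distinct times the $r$ sums are independent linear forms in $c$, by
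Descartes' rule of signs. Reversing the sign of just one of them defines a
linear involution $c\mapsto c'$ with rational coefficients, different from
$c\mapsto\pm c$, which preserves the data. If it preserved $p$ at a generic
point, then $c'_ic_0^{2i+1}=c_i\,c_0'^{\,2i+1}$ would hold identically. Unique
factorization would give $c'_0=\gamma c_0$ and $c'_i=\gamma^{2i+1}c_i$ for a
constant $\gamma$. For an involution $\gamma=\pm1$, which is a contradiction.
Thus exactly $r+1$ data are needed here.

One may also ask whether the familiar $2r+1$ consecutive data are always
enough. They are not. Let $q=2J+1\ge5$, and take the state
$(t,\zeta)\in\RR\times\CC=\RR^3$ with the dynamics
$(t,\zeta)\mapsto(t+2/q,\ \zeta\exp(2\pi i/q))$. With complex parameters
$p_2,\dots,p_J$, that is, $M=q-3$ real ones, let the output be $H(w)$, where
\begin{gather}
w=t+\mathrm{Re}\,(\zeta+p_2\zeta^2+\cdots+p_J\zeta^J),\nonumber\\
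H(w)=\frac{w(w^2-1)}{(w^2+1)^2}=-\tfrac14\sin(4\arctan w).
\end{gather}
Then $w_{n+q}=w_n+2$. A discrete Fourier transform of $w_n-2n/q$ recovers the
initial $t$ and the numbers $c_j=p_j\zeta^j$, with $p_1=1$, so
$L=k(w_0,\dots,w_{q-1})$. The values $H(w+2j)$, $j\ge0$, determine $w$,
because a nonconstant rational function has no period. Hence $K=L$, $r=q$ and
$D=4^q$, and (A) says that $3r$ consecutive data suffice.

The trigonometric form shows that $H$ is unchanged by $w\mapsto(1-w)/(1+w)$
and by $w\mapsto(w+1)/(w-1)$. For $w'=(1-w)/(1+w)$ this gives
\be
H(w')=H(w),\qquad H(w'+2)=H(w+2).
\ee
Apply this substitution to $w_{q-1}$ and keep $w_0,\dots,w_{q-2}$. We obtain
another real point with the same $y_0,\dots,y_{3q-2}$. Each $c_j$ changes by a
nonzero constant times $w'_{q-1}-w_{q-1}$. Since $c_1$, $c_2$ and $w_{q-1}$
can be varied independently, $p_2=c_2/c_1^2$ changes at a generic point. So
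$3r-1$ consecutive data do not determine the parameters, and the count
$r+\log_2D$ in (A) is attained exactly. Moreover, since $H$ is not one-to-one,
a sufficient set must contain two times from each residue class modulo $q$,
and hence at least $2r$ times. As $\ell=O(\log q)$ here, the multiplier
condition cannot be omitted from (B).

Finally we turn to the identification of the map itself, a possibility
mentioned without proof in Ref.~\cite{pl}. Let $f$ be an arbitrary polynomial
map of degree at most $d$, with $d\ge2$, and let $h=x_1$. All
$M=N\binom{N+d}{d}$ coefficients are unknown. An affine change of the
unobserved coordinates does not alter the series, and this turns out to be the
only ambiguity.

\medskip\noindent
(C) \emph{For this model
\be
r=N\binom{N+d}{d}-N^2+N+1. \label{count}
\ee
Let $T\ge r$ lie outside a certain set of density zero, and let $(f,x^{(0)})$
be generic. Then every pair $(f',x'^{(0)})$ with the same $r+1$ values
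$y_0,\dots,y_{r-1},y_T$ satisfies $f'=\phi\circ f\circ\phi^{-1}$ and
$x'^{(0)}=\phi(x^{(0)})$, where $\phi$ is an invertible affine map preserving
the first coordinate.}
\medskip

Thus 12 values identify a quadratic map of the plane, and 26 values identify a
quadratic map in three dimensions. For the proof, let $g_n$ be the first
component of the $n$th iterate of $f$. We need three properties of a generic
pair:
(i) the orbit lies on no algebraic hypersurface;
(ii) for some $m$, the homogeneous parts of degree $d^n$ of the $g_n$,
$n\le m$, have no common zero except the origin;
(iii) for the same $m$, the map $G=(g_0,\dots,g_m)$ is birational onto its
image.

Consider first $f_0(w)=(w_1^d,\dots,w_N^d)$ with the output $\sum_i3^iw_i$,
which a linear change of variables turns into the first coordinate. Along the
orbit of a point whose coordinates are distinct primes, distinct monomials
grow at different rates, so (i) holds. In each degree (i) is the nonvanishing
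of a minor, and it therefore passes to generic pairs.

For $f_0$ we have $g_n(w)=\sum_i3^iw_i^{d^n}$. Let $w\ne0$, put
$\rho=\max|w_i|$, and let $j$ be the largest index attaining the maximum.
Since $\sum_{1\le i<j}3^i=(3^j-3)/2$, we have
\be
3^j/2<|g_n(w)|\,\rho^{-d^n}<3^{j+1}/2 \label{dom}
\ee
for large $n$. So the $g_n$ have no common zero except the origin. Next fix
$\xi_1>\cdots>\xi_N>0$ and suppose that $g_n(w)=g_n(\xi)$ for all $n$.
Equation (\ref{dom}) forces $\rho=\xi_1$ and $j=1$, so that
$(w_1/\xi_1)^{d^n}\to1$. As $1$ is a repelling fixed point of $z\mapsto z^d$,
this sequence equals $1$ for large $n$. Cancelling the first terms and
repeating the argument gives $|w_i|=\xi_i$ for all $i$, and the equation with
$n=0$ then gives $w=\xi$. The differentials $dg_n$ have rank $N$ at $\xi$,
because their components grow at different rates.

By Hilbert's basis theorem, finitely many indices $n\le m$ suffice for these
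conclusions. Property (ii) is an open condition, and it gives
\be
\max_{n\le m}|g_n(w)|^{1/d^n}\ge c\,|w|\quad\text{for large }|w|,
\label{proper}
\ee
with $c>0$, uniformly for $f$ near $f_0$. By compactness, if $f$ is near $f_0$
and $w$ is near $\xi$, all points with the same image under $G$ as $w$ lie
near $\xi$, where $G$ is one-to-one. So an open set of points are alone in
their fibres, which gives (iii). Generic maps come arbitrarily close to $f_0$,
and any two of them are related by an automorphism of $\CC$. Hence (ii) and
(iii) hold for all generic maps.

Now let two generic pairs have the same series. By (i), a polynomial relation
holds among $g_0,\dots,g_j$ exactly when it holds among $y_n,\dots,y_{n+j}$
for all $n$. So $g'_n\mapsto g_n$ defines an isomorphism between the algebras
$\CC[g'_0,g'_1,\dots]$ and $\CC[g_0,g_1,\dots]$. By (ii) the polynomial ring
$\CC[w]$ is integral over each of them, and by (iii) it has the same field of
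fractions. It is therefore the normalization of each, and the isomorphism
extends to it. This gives a polynomial automorphism $\phi$ of $\CC^N$ with
$g'_n\circ\phi=g_n$. Equation (\ref{proper}) for $f'$ and the bound
$\deg g_n\le d^n$ show that $|\phi(w)|=O(1+|w|)$, so $\phi$ is affine. Also
$G'(\phi(x^{(n)}))=G'(x'^{(n)})$, and the pair $(f',x'^{(n)})$ is generic, so
(iii) gives $\phi(x^{(n)})=x'^{(n)}$ for all $n$.

It follows that the barycentric coordinates of each $x^{(n)}$, taken with
respect to any $N+1$ affinely independent points of the orbit, are unchanged
by every automorphism of $\CC$ fixing $K$. They therefore lie in $K$.

Next let $(f',x'^{(0)})$ be an arbitrary pair with the same series as the
generic one. The vectors $(y_n,\dots,y_{n+m})$ are Zariski dense in the
$N$-dimensional variety $G(\CC^N)$, so the orbit $x'^{(n)}$ cannot lie in a
hyperplane. Choose $N+1$ times at which it is affinely independent. The
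generic orbit is then affinely independent at the same times, and by
Eq.~(\ref{formula}) the two orbits have the same barycentric coordinates.
Hence $x'^{(n)}=\phi(x^{(n)})$ for an invertible affine map $\phi$, which is
real if the orbits are real. By (i), $\phi\circ f=f'\circ\phi$ and $\phi$
preserves the first coordinate.

The maps $\phi$ form a group of dimension $N^2-1$ which acts freely on generic
pairs and preserves the series, so $r\le M+N-(N^2-1)$. Conversely, adjoin to
$K$ the $N^2-1$ unobserved coordinates of $N+1$ affinely independent orbit
points. The resulting field contains the whole orbit, and by (i) and linear
interpolation it contains the coefficients of $f$. It is thus equal to $L$,
which proves Eq.~(\ref{count}). The multiplier condition holds for $f(x)=2x$.
Since $\binom{N+d}{d}\ge1+Nd$ and $d-1\ge\log_2d$, we have
\be
r\ge N^2(d-1)+2N+1>N+N(N-1)\log_2d\ge\ell .
\ee
By (B) the $r+1$ data determine the whole series, and (C) follows.

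In summary, under the multiplier condition and above the threshold
(\ref{ell}), one datum more than the number of independent unknowns is enough
for a prescribed map and sensor in any dimension, and this count cannot be
lowered in general. Without these conditions, Eq.~(\ref{boundA}) gives an
explicit polynomial number of consecutive data. Both results hold for almost
every parameter value and initial state, and they exclude all competing
solutions, not only nearby ones. The proof of (B) gives no bound on the first
good time $T$, and the noise threshold $\epsilon_0$ may be very small for a
chaotic map. It remains open whether a fixed multiple of $r$ consecutive data
is sufficient for every model; by the example above, the multiple would have
to be at least three.

\end{document}
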